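\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cM{{\mathcal M}}
\newcommand\cX{{\mathcal X}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\Adm{{\rm Adm}}
\newcommand\Et{{\rm Et}}
\newcommand\ch{{\rm ch}}

\title{Complete families of abelian varieties\\ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complete family of $g$-dimensional abelian varieties in
characteristic $p$ has at most $g(g-1)/2$ moduli, whatever the degree of the
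polarization. We also find the maximal dimension of a complete subvariety when
there is a level structure at $p$. At Iwahori level it is
$\lfloor g^2/2\rfloor$.

\bigskip
\centerline{\bf Familles compl\`etes de vari\'et\'es ab\'eliennes.}

\bigskip
Une famille compl\`ete de vari\'et\'es ab\'eliennes de dimension $g$ en
caract\'eristique $p$ d\'epend d'au plus $g(g-1)/2$ param\`etres, quel que soit
le degr\'e de la polarisation. Nous calculons aussi la dimension maximale d'une
sous-vari\'et\'e compl\`ete en pr\'esence d'un niveau en $p$. En niveau
Iwahori, elle vaut $\lfloor g^2/2\rfloor$.
\end{abstract}

\section*{Introduction}

In \cite{Oo1}, Oort looked for complete subvarieties of the moduli space
$\cA_{g,d}$ of abelian varieties of dimension $g$ with a polarization of degree
$d^2$. He showed that in characteristic $p$ the locus of $p$-rank zero is
complete. This locus has dimension $g(g-1)/2$, by Koblitz \cite{Ko} for $d=1$
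and by Norman and Oort \cite{NO} for all $d$. For $d=1$, van der Geer
\cite[Cor.~2.7]{vdG} proved that no complete subvariety has larger dimension.
He used the relations $c(\omega)c(\omega^\vee)=1$ and $c_g(\omega)=0$ between
the Chern classes of the Hodge bundle. In characteristic zero this bound is not
attained for $g\geq 3$, by Keel and Sadun \cite{KS}, and the true maximum was
found by Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST}.

Van der Geer's theorem extends to all $d$ prime to $p$, because $\cA_{g,d}$ and
$\cA_{g,1}$ are then related by a finite isogeny correspondence. When $p$
divides $d$, such correspondences can have fibres of positive dimension, and the
relation $c(\omega)c(\omega^\vee)=1$ can fail. For instance, if $E$ is a
supersingular elliptic curve, the quotients $E^3/\alpha_p$ form a polarized
family over $\PP^2$ on which $c_1(\omega)^2-2c_2(\omega)$ has degree $p^2-1$.
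With a level structure at $p$, the bound itself fails: G\"ortz and Yu \cite{GY}
showed that at Iwahori level the locus of $p$-rank zero has dimension
$\lfloor g^2/2\rfloor$. To our knowledge, the maximal dimension of a complete
subvariety was not known in either situation.

We prove that, for any degree of polarization and any level structure given by
finite subgroups of $p$-power order, {\em the maximal dimension of a complete
subvariety is the dimension of the locus of $p$-rank zero}
(Theorem~\ref{main}). It is therefore $g(g-1)/2$ for every $\cA_{g,d}$, and
$\lfloor g^2/2\rfloor$ at Iwahori level. We also compute the maximum for the
closure of every Kottwitz--Rapoport stratum and of every Ekedahl--Oort stratum.
For $d=1$ and $g\geq3$, it has been asked whether the maximum is attained only
by the locus of $p$-rank zero ({\it cf.} \cite{vdGO}). We do not treat that
case. We show that the analogous statement is false for suitable inseparable
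polarizations in every dimension $g\geq 2$, and that at Iwahori level it holds
exactly when $g$ is even.

Section~1 contains only known results. Among them is the criterion of Ng\^o and
Genestier \cite{NG}, which reads off from the local model whether an isogeny in
a chain is \'etale. In Section~2 we attach to each isogeny of the chain a
characteristic class of degree $g$ which vanishes on complete families. In
Section~3 we show that, on a Bott--Samelson resolution of the local model, the
ideal of these classes contains every class that vanishes in $p$-rank zero.
Section~4 deduces the bounds for the strata. Section~5 carries them to the other
moduli spaces along Oort's central leaves \cite{Oo4}.

\section{Review of the local model}

We work over an algebraically closed field $k$ of characteristic $p>0$.
Subvarieties are closed and irreducible. All moduli problems include a full
level structure of some fixed level $N\geq3$ prime to $p$, which we omit from
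the notation. We put $\cA_g=\cA_{g,1}$. If a scheme $X$ carries an abelian
scheme, $X^{(0)}$ denotes the closed subset where the $p$-rank is zero.

\begin{theorem}[Oort {\cite[\S1]{Oo1}}]\label{oort}
The locus $\cA_{g,d}^{(0)}$ is proper over $k$. If an abelian scheme over an
irreducible variety $X$ has generic $p$-rank $f$, then every irreducible
component of $X^{(0)}$ has codimension at most $f$ in $X$.
\end{theorem}

Let $\cA_I$ be the moduli space of chains of isogenies of degree $p$
$$A_0\xrightarrow{\ \alpha_1\ }A_1\xrightarrow{\ \alpha_2\ }\cdots
\xrightarrow{\ \alpha_g\ }A_g$$
between abelian varieties of dimension $g$, with principal polarizations
$\lambda_0$ on $A_0$ and $\lambda_g$ on $A_g$ such that $\lambda_g$ pulls back
to $p\lambda_0$. The morphism $\pi:\cA_I\to\cA_g$ given by $(A_0,\lambda_0)$ is
proper. We extend the chain to all $i\in\ZZ$ by $A_{-i}=A_i^\vee$ and
$A_{i+2g}=A_i$. The isogeny $\alpha_i:A_{i-1}\to A_i$ is then dual to
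$\alpha_{1-i}$. Let $M_i=H^1_{\rm dR}(A_i)$, and let $\omega_i\subset M_i$ be
the Hodge bundle. The map $M_i\to M_{i-1}$ has rank $2g-1$ at every point, so
its kernel $K_i$ and its cokernel $Q_i$ are line bundles. Duality gives
\begin{equation}\label{dual}
M_i/\omega_i\simeq\omega_{-i}^\vee,\qquad K_i\simeq Q_{1-i}^\vee .
\end{equation}

The determinant of the Hodge bundle is ample on each $\cA_{g,d}$
\cite[Ch.~IX]{MB}. Pulling back $\lambda_g$ to $A_0,\dots,A_g$, we get a
morphism from $\cA_I$ to a product of such spaces. It is quasi-finite, since
there are only finitely many isogenies between two polarized abelian varieties
which respect the polarizations. Hence
$$h=c_1(\omega_0)+\cdots+c_1(\omega_g)$$
is ample on every complete subvariety of $\cA_I$.

We now describe the special fibre $\cM$ of the local model of de Jong
\cite{dJ1} and Rapoport--Zink \cite{RZ}. Let $e_1,\dots,e_{2g}$ be a basis of a
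symplectic space over $k(\!(t)\!)$, in which $e_j$ is paired with $e_{2g+1-j}$.
Define $e_j$ for all $j\in\ZZ$ by $e_{j+2g}=te_j$. Let $\Lambda_i$ be the
$k[[t]]$-lattice spanned by the $e_j$ with $j>i$. Then $\cM$ is the projective
scheme of periodic lattice chains $(L_i)$, self-dual up to a scalar, such that
$t\Lambda_i\subset L_i\subset\Lambda_i$ and $L_i/t\Lambda_i$ has rank $g$. It
carries the bundles
$$M_i=\Lambda_i/t\Lambda_i,\qquad \omega_i=L_i/t\Lambda_i,\qquad
K_i=\ker(M_i\to M_{i-1})=\langle e_{i+2g}\rangle .$$
The Iwahori subgroup $I\subset{\rm Sp}_{2g}(k[[t]])$ fixing all the $\Lambda_i$
acts on $\cM$ and on these bundles. It acts through its quotient $G$, the
automorphism group of the polarized chain $(\Lambda_i/t\Lambda_i)$. The group
$G$ is smooth, connected and solvable, and the diagonal torus $T$ of
${\rm Sp}_{2g}$ is a maximal torus of $G$.

The orbits are indexed by the set $\Adm$ of Kottwitz and Rapoport \cite{KR}. We
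view it as the set of permutations $w$ of $\ZZ$ such that, for all $j$,
$$w(j+2g)=w(j)+2g,\qquad w(j)+w(1-j)=2g+1,\qquad j\leq w(j)\leq j+2g .$$
The orbit $X_w$ contains a unique $T$-fixed point, also denoted by $w$, at which
$L_i$ is spanned by the $e_{w(j)}$ with $j>i$. For $0\leq a\leq g$, let $s_a$ be
the permutation which exchanges $m$ and $m+1$ for all $m\equiv\pm a \pmod{2g}$.
These are the simple reflections of the affine Weyl group $W_{\rm aff}$. We have
$\Adm\subset W_{\rm aff}\tau$, where $\tau(j)=j+g$, and this defines the length
$\ell$ and the Bruhat order on $\Adm$. The orbit $X_w$ is an affine space of
dimension $\ell(w)$ on which $T$ acts linearly. Its closure is the union of the
$X_u$ with $u\leq w$.

\begin{theorem}[de Jong, Rapoport--Zink]\label{locmod}
There is a smooth morphism $\cA_I\to[G\backslash\cM]$ under which the bundles
$M_i$, $\omega_i$, $K_i$ pull back to the bundles of the same name.
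\end{theorem}

The inverse image $\cA_w$ of $X_w$ is the Kottwitz--Rapoport stratum. It is
nonempty and of pure dimension $\ell(w)$, and its closure $\overline{\cA}_w$ is
the union of the $\cA_u$ with $u\leq w$; see \cite[\S2]{GY}. Put
$$\Et(w)=\{\,i\in\ZZ/2g\ZZ\ :\ w(i)=i+2g\,\}.$$

\begin{theorem}[Ng\^o--Genestier {\cite[\S4]{NG}}]\label{ng}
At a point of $X_w$, we have $K_i\not\subset\omega_i$ if and only if
$i\in\Et(w)$. At a point of $\cA_w$, this condition means that $\alpha_i$ is
\'etale. The $p$-rank on $\cA_w$ is the cardinality of $\Et(w)$.
\end{theorem}

Since the condition $K_i\not\subset\omega_i$ is open, $u\leq w$ implies
$\Et(u)\subset\Et(w)$.

\section{Relations between Chern classes}

We use \'etale cohomology with coefficients in $\QQ_l$, for a prime $l\neq p$,
and we ignore Tate twists. A class in $H^{2n}$ is said to have degree $n$. On
$\cA_I$, and also in the equivariant cohomology of $\cM$, define
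\begin{align*}
\delta_i&=(p-1)\,c_1(K_i)-p\,\bigl(c_1(\omega_i)-c_1(\omega_{i-1})\bigr),\\
\varepsilon_i&=c_g(\omega_i\otimes K_i^{-1}).
\end{align*}
We shall show that these classes vanish on complete families. We start from two
known relations which need no principal polarization; compare \cite{vdG} and
\cite{EV}.

\begin{lemma}\label{known}
Let $\varphi:A\to Y$ be a polarized abelian scheme of relative dimension
$g\geq1$ over a smooth projective variety. Then $c(H^1_{\rm dR}(A))=1$ and
$c_g(\omega_A)=0$.
\end{lemma}

\begin{proof}
The graded pieces of the conjugate filtration of $H^1_{\rm dR}(A)$ are the
Frobenius pull-backs of those of the Hodge filtration. The components of its
Chern character therefore satisfy $\ch_j=p^j\ch_j$, and they vanish for $j>0$.

The relative tangent bundle of $\varphi$ comes from $Y$, so the
Grothendieck--Riemann--Roch theorem gives $\ch(R\varphi_*{\mathcal O}_A)=0$.
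Since $R^j\varphi_*{\mathcal O}_A=\bigwedge^j\omega_{A^\vee}^\vee$, this Chern
character equals $c_g(\omega_{A^\vee})\,{\rm td}(\omega_{A^\vee})^{-1}$. Thus
$c_g(\omega_{A^\vee})=0$. Now exchange $A$ and $A^\vee$.
\end{proof}

\begin{proposition}\label{relations}
Let $Y$ be a smooth connected projective variety with a morphism to $\cA_I$.
Then $\delta_i=0$ and $\varepsilon_i=0$ in $H^*(Y)$ for all $i$.
\end{proposition}

\begin{proof}
Consider first an index $j$ such that $\alpha_j$ is not \'etale at the generic
point of $Y$. It is then \'etale nowhere, so $K_j$ is a subbundle of $\omega_j$.
Hence $\omega_j\otimes K_j^{-1}$ has a nowhere vanishing section, and
$\varepsilon_j=0$.

The bundle $P=\omega_j/K_j$ is a subbundle of $\omega_{j-1}$. The quotient
$L=\omega_{j-1}/P$ is a line bundle; put $z=c_1(L)$. The Verschiebung induces
surjections $M_j\to\omega_j^{(p)}$ and $M_{j-1}\to\omega_{j-1}^{(p)}$ which are
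compatible with $\alpha_j$. They give a surjection $Q_j\to L^{(p)}$ of line
bundles, which must be an isomorphism. By Lemma~\ref{known} we have
$c_1(K_j)=c_1(Q_j)$. Therefore
\begin{equation}\label{nonetale}
\begin{gathered}
c_1(K_j)=c_1(Q_j)=pz,\\
c(\omega_j)=c(P)(1+pz),\qquad c(\omega_{j-1})=c(P)(1+z).
\end{gathered}
\end{equation}
In particular $\delta_j=0$.

Now let $\alpha_i$ be generically \'etale, and put $j=1-i$. The kernel of
$\alpha_j$ is generically multiplicative, so (\ref{nonetale}) applies to $j$.
Put $\sigma=c(P^\vee)^{-1}$. From (\ref{dual}) and Lemma~\ref{known} we obtain
$$c_1(K_i)=-pz,\qquad c(\omega_i)=\frac{\sigma}{1-z},\qquad
c(\omega_{i-1})=\frac{\sigma}{1-pz}.$$
This gives $\delta_i=0$. The class $\varepsilon_i$ is the part of degree $g$ of
$$\frac{c(\omega_i)}{1+c_1(K_i)}=\frac{\sigma}{(1-z)(1-pz)}
=\frac1{p-1}\Bigl(\frac{p\,\sigma}{1-pz}-\frac{\sigma}{1-z}\Bigr).$$
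Hence $(p-1)\varepsilon_i=p\,c_g(\omega_{i-1})-c_g(\omega_i)$, which is zero by
Lemma~\ref{known}.
\end{proof}

\section{Bott--Samelson varieties}

We now study the ideal generated by the $\delta_i$ and the $\varepsilon_i$ on
the local model. Since $G/T$ is an affine space, $G$-equivariant and
$T$-equivariant cohomology agree. Let $R=H_T^*({\rm pt})$, and let
$\chi_j\in R$ be the weight of $e_j$. Thus $\chi_{j+2g}=\chi_j$,
$\chi_{1-j}=-\chi_j$ and $R=\QQ_l[\chi_1,\dots,\chi_g]$. We write
$\gamma(u)\in R$ for the restriction of a class $\gamma$ to a fixed point $u$.

Let $u\in\Adm$. The weight of $K_i$ is $\chi_i$. At $u$, one passes from the
weights of $\omega_i$ to those of $\omega_{i-1}$ by adding $\chi_{u(i)}$ and
removing $\chi_i$. Hence
\begin{equation}\label{deltau}
\delta_i(u)=p\,\chi_{u(i)}-\chi_i .
\end{equation}
The value $\varepsilon_i(u)$ is the product of the $\chi-\chi_i$, where $\chi$
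runs over the weights of $\omega_i$ at $u$. The $2g$ weights of $M_i$ are
distinct, so Theorem~\ref{ng} gives
\begin{equation}\label{epsu}
\varepsilon_i(u)\neq0\quad\Longleftrightarrow\quad i\in\Et(u).
\end{equation}

The classes $\delta_i$ play the part of the Frobenius-twisted relations in the
Chow ring of the stack of $G$-zips, for which see \cite{WZ}.

\begin{lemma}\label{linear}
Let $F\subset\cM$ be a closed union of orbits. The restriction
$H_T^*(\cM)\to H_T^*(F)$ is surjective. Every class in $H^*_T(F)$ of degree
$n>\dim F$ lies in the ideal generated by the $\delta_i$.
\end{lemma}

\begin{proof}
Let $X_u$ be an orbit which is open in $F$, and let $F'=F\setminus X_u$. The
group $H_T^*(F,F')$ is free of rank one over $R$, generated by the Thom class
$\theta$ of $X_u$, which has degree $\ell(u)$. A class $\gamma\in H_T^*(F)$ acts
on it by $\gamma\theta=\gamma(u)\theta$. By induction on the number of orbits,
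all odd cohomology groups vanish, and the sequence
$$0\to R\,\theta\to H_T^*(F)\to H^*_T(F')\to0$$
is exact. Removing the orbits of $\cM$ one at a time gives the first assertion.

Let $\gamma\in H^*_T(F)$ have degree $n>\dim F$. By induction we may subtract an
element of the ideal and assume that $\gamma=\beta\theta$, with $\beta\in R$ of
positive degree. The linear forms (\ref{deltau}) span the part of degree one of
$R$. Indeed, $u$ induces a permutation of $\ZZ/2g\ZZ$, of order $e$ say, and
modulo these forms we have $\chi_i\equiv p^e\chi_i$. So
$\beta=\sum\delta_i(u)\beta_i$ with $\beta_i\in R$, and
$\gamma=\sum\delta_i\cdot\beta_i\theta$.
\end{proof}

Fix $w\in\Adm$ and a reduced expression $w=s_{a_q}\cdots s_{a_1}\tau$. For a
subset $J$ of $\{1,\dots,q\}$, let $w_J\leq w$ be the element obtained by
omitting the letters $s_{a_j}$ with $j\notin J$.

\begin{lemma}\label{strand}
For each $i\in\Et(w)$ there is a subset $J_i\subset\{1,\dots,q\}$ with exactly
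$g$ elements such that $i\in\Et(w_J)$ implies $J\supset J_i$.
\end{lemma}

\begin{proof}
For $m\in\ZZ$, we call the sequence of positions $s_{a_j}\cdots s_{a_1}\tau(m)$,
for $0\leq j\leq q$, the strand $m$. At step $j$, a strand either stays in place
or is exchanged with an adjacent strand. The order of two strands changes only
when they are exchanged.

If the strands $m$ and $m'$ are exchanged at step $j$, then
$\tau^{-1}s_{a_1}\cdots s_{a_j}\cdots s_{a_1}\tau$ is the unique reflection of
$W_{\rm aff}$ which exchanges $m$ and $m'$. For a reduced word these $q$
reflections are distinct. Hence two strands are exchanged at most once.

Represent $i$ by an integer and put $b=i+g$. The strand $i$ starts at $b$ and
ends at $b+g$. It never moves down. Otherwise it would be exchanged with a
strand $m<i$, and we would have $w(m)>w(i)=i+2g>m+2g$. It therefore moves at
exactly $g$ steps $j_1<\dots<j_g$, and step $j_r$ exchanges the positions
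$b+r-1$ and $b+r$. Put $J_i=\{j_1,\dots,j_g\}$, $j_0=0$ and $j_{g+1}=q+1$.

Between the steps $j_{r-1}$ and $j_{r+1}$, the strand $i$ occupies one of the
positions $b+r-1$ and $b+r$. So $j_r$ is the only step strictly between
$j_{r-1}$ and $j_{r+1}$ which exchanges these two positions.

Suppose that $w_J(i)=i+2g$. In the subword, the strand $i$ again goes from $b$
to $b+g$. Hence $J$ contains steps $j'_1<\dots<j'_g$ such that step $j'_r$
exchanges $b+r-1$ and $b+r$. By the preceding paragraph, $j'_r>j_{r-1}$ implies
$j'_r\geq j_r$, and $j'_r<j_{r+1}$ implies $j'_r\leq j_r$. Ascending induction
on $r$ now gives $j'_r\geq j_r$, and descending induction gives $j'_r\leq j_r$.
Thus $J_i\subset J$.
\end{proof}

Let $P_a=I\cup Is_aI$. Consider the Bott--Samelson resolution
$$\cB=P_{a_q}\times^I\cdots\times^IP_{a_1}/I\longrightarrow\overline X_w,\qquad
[y_q,\dots,y_1]\longmapsto y_q\cdots y_1\tau\Lambda_\bullet .$$
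It is $I$-equivariant, and it is an isomorphism over $X_w$. The kernel of
$I\to G$ acts trivially on this dense open subset of $\cB$, so $G$ acts on
$\cB$. The $T$-fixed points $b_J$ of $\cB$ are indexed by the subsets $J$: take
$y_j=s_{a_j}$ for $j\in J$ and $y_j=1$ otherwise. The point $b_J$ maps to $w_J$.

We recall the standard basis of $H_T^*(\cB)$; see \cite{Wi}. Put
$\cB_j=P_{a_q}\times^I\cdots\times^IP_{a_j}/I$, so that $\cB_1=\cB$ and
$\cB_{q+1}$ is a point. The projection $\cB_j\to\cB_{j+1}$ is a $\PP^1$-bundle
with the section $D_j=\{y_j\in I\}$. Subtract from $[D_j]$ the first Chern class
of the normal bundle of $D_j$, pulled back from $\cB_{j+1}\simeq D_j$. Let $x_j$
be the pull-back of this difference to $\cB$. Then $x_j(b_J)$ is zero if
$j\notin J$, and it is a root of ${\rm Sp}_{2g}$ if $j\in J$. By the projective
bundle formula, the monomials $x_J=\prod_{j\in J}x_j$ form an $R$-basis of
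$H_T^*(\cB)$. They satisfy
\begin{equation}\label{triangular}
x_J(b_{J'})\neq0\quad\Longleftrightarrow\quad J\subset J'.
\end{equation}

\begin{proposition}\label{ideal}
Let $\gamma\in H_T^*(\cM)$ be such that $\gamma(u)=0$ for all $u\leq w$ with
$\Et(u)=\emptyset$. Then the pull-back of $\gamma$ to $\cB$ lies in the ideal
generated by the $\varepsilon_i$.
\end{proposition}

\begin{proof}
Let $\cJ$ be a family of subsets of $\{1,\dots,q\}$ which is closed under taking
subsets. If a class $\sum\beta_Jx_J$ vanishes at $b_J$ for all $J\in\cJ$, then
$\beta_J=0$ for all $J\in\cJ$. To see this, take a minimal $J\in\cJ$ with
$\beta_J\neq0$, evaluate at $b_J$, and use (\ref{triangular}).

Let $i\in\Et(w)$. By (\ref{epsu}) and Lemma~\ref{strand}, $\varepsilon_i$
vanishes at $b_J$ whenever $J\not\supset J_i$. It is therefore a combination of
the $x_J$ with $J\supset J_i$. Its degree is $g=\#J_i$, so it is a scalar
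multiple of $x_{J_i}$. The scalar is not zero, since $\varepsilon_i(w)\neq0$.

Suppose that $J$ contains none of the $J_i$. As $\Et(w_J)\subset\Et(w)$,
Lemma~\ref{strand} shows that $\Et(w_J)=\emptyset$. Hence $\gamma$ vanishes at
$b_J$. It follows that $\gamma$ is a combination of monomials each of which is
divisible by some $x_{J_i}$.
\end{proof}

\section{Complete subvarieties of the strata}

For $w\in\Adm$, put
$$m(w)=\max\{\,\ell(u)\ :\ u\leq w,\ \Et(u)=\emptyset\,\}.$$
The element $u=\tau$ always satisfies these conditions. By Theorem~\ref{ng},
$m(w)$ is the dimension of the locus of $p$-rank zero in $\overline\cA_w$.

\begin{theorem}\label{KR}
The maximal dimension of a complete subvariety of $\overline\cA_w$ is $m(w)$.
\end{theorem}

\begin{proof}
The locus of $p$-rank zero in $\overline\cA_w$ is complete, by
Theorem~\ref{oort} and the properness of $\pi$. So the value $m(w)$ is attained.

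Suppose that $Z\subset\overline\cA_w$ is complete of dimension $n>m(w)$. Since
$u\leq w$ implies $m(u)\leq m(w)$, we may assume that the generic point of $Z$
lies in $\cA_w$. Let $F$ be the union of the $X_u$ with $u\leq w$ and
$\Et(u)=\emptyset$. It is closed in $\cM$, of dimension $m(w)$. By
Lemma~\ref{linear}, there are classes $\gamma_i\in H_T^*(\cM)$ such that
$h^n-\sum\delta_i\gamma_i$ restricts to zero on $F$. By
Proposition~\ref{ideal}, there are then classes $\eta_i$ such that
\begin{equation}\label{hn}
h^n=\sum_i\delta_i\gamma_i+\sum_i\varepsilon_i\eta_i\qquad
\mbox{in }H_T^*(\cB)=H_G^*(\cB).
\end{equation}

The fibre product of $Z$ and $[G\backslash\cB]$ over
$[G\backslash\overline X_w]$ is proper over $Z$, and its projection to $Z$ is an
isomorphism over $Z\cap\cA_w$. We apply de Jong's theorem on alterations
\cite{dJ2} to its component which dominates $Z$. We obtain a smooth connected
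projective variety $Y$, a generically finite surjection $Y\to Z$, and a
compatible morphism $Y\to[G\backslash\cB]$. Pull back (\ref{hn}) to $Y$.
Proposition~\ref{relations} gives $h^n=0$ in $H^{2n}(Y)$. This is impossible,
because $h$ is ample on $Z$.
\end{proof}

We next pass to the Ekedahl--Oort strata of $\cA_g$, on which the isomorphism
class of the $p$-torsion is constant \cite{Oo3}. Let $W_0$ be the finite Weyl
group, generated by $s_1,\dots,s_g$. It preserves the set $\{1,\dots,2g\}$. The
strata $\cA_w$ with $w\in W_0\tau$ are those on which $A_0\to A_g$ is the
Frobenius isogeny.

\begin{theorem}[Ekedahl--van der Geer]\label{evdg}
Every Ekedahl--Oort stratum $S$ is equidimensional, and there is a
$w\in\Adm\cap W_0\tau$ such that $\pi(\cA_w)=S$ and $\ell(w)=\dim S$.
\end{theorem}

This is proved in \cite{EvdG} in terms of flags in the Hodge bundle. For the
translation to $\cA_I$, see \cite[\S9]{GY} and \cite{GH}.

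\begin{lemma}\label{drop}
If $w\in\Adm\cap W_0\tau$, then $m(w)\leq\ell(w)-\#\Et(w)$.
\end{lemma}

\begin{proof}
For $y\in W_0$, put
$$f(y)=\#\{\,1\leq i\leq g\ :\ y(g+i)=i\,\},\qquad
\nu(y)=\#\{\,1\leq i\leq g\ :\ y(g+i)\leq g\,\}.$$
An element $u\in\Adm$ satisfies $u(i)=i$ if and only if $1-i\in\Et(u)$. So
$f(y)=\#\Et(y\tau)$ whenever $y\tau\in\Adm$. By induction on the length,
$\nu(y)$ is the number of letters $s_g$ in any reduced word for $y$.

By the chain property of the Bruhat order, it suffices to prove that
$f(y')\geq f(y)-1$ when $y'<y$ and $\ell(y')=\ell(y)-1$. In this case a reduced
word for $y'$ is obtained by deleting one letter from a reduced word for $y$.
Hence $\nu(y')\geq\nu(y)-1$, and $y'=ys$ for a reflection $s$.

Suppose that $f(y')\leq f(y)-2$. Then $s$ moves both $g+i$ and $g+i'$, for two
indices $i<i'$ counted by $f(y)$. There are only two such reflections. The first
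exchanges $g+i$ and $g+i'$. Since $y(g+i)<y(g+i')$, it gives
$\ell(ys)>\ell(y)$. The second exchanges $g+i$ with $g+1-i'$, and $g+i'$ with
$g+1-i$. It gives $y'(g+i)=2g+1-i'$ and $y'(g+i')=2g+1-i$, and so
$\nu(y')=\nu(y)-2$. Both cases are impossible.
\end{proof}

\begin{corollary}\label{EO}
Let $S\subset\cA_g$ be an Ekedahl--Oort stratum of $p$-rank $f$. The closure
$\overline S$ meets $\cA_g^{(0)}$, and the maximal dimension of a complete
subvariety of $\overline S$ is $\dim S-f$.
\end{corollary}

\begin{proof}
Choose $w$ as in Theorem~\ref{evdg}. As $\pi$ is proper, we have
$\pi(\overline\cA_w)=\overline S$, and every complete subvariety of
$\overline S$ is the image of a complete subvariety of $\overline\cA_w$. The
upper bound follows from Theorem~\ref{KR} and Lemma~\ref{drop}. The set
$\overline S\cap\cA_g^{(0)}$ contains $\pi(\cA_\tau)$. By Theorem~\ref{oort}, it
is complete and has dimension at least $\dim S-f$.
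\end{proof}

\section{Complete families of abelian varieties}

Fix $d\geq1$. Consider the scheme, proper over $\cA_{g,d}$, which classifies a
point $(A,\lambda)$ of $\cA_{g,d}$ together with a fixed number of finite
locally free subgroup schemes $H_1,H_2,\dots$ of $A$, of prescribed $p$-power
orders. By a {\em moduli space with level at $p$} we mean a closed subscheme
$\cX$ of this scheme such that whether a geometric point lies in $\cX$ depends
only on the isomorphism class of $(A[p^\infty],\lambda,H_\bullet)$. Examples are
$\cA_{g,d}$ itself, the space $\cA_I$, the other Siegel moduli spaces of
parahoric level, and the moduli spaces of polarized isogenies of a given
$p$-power degree. For a symmetric Newton polygon $\xi$, let $\cX_\xi$ be the
locus in $\cX$ where the Newton polygon is $\xi$.

\begin{theorem}[Oort]\label{stream}
For each symmetric Newton polygon $\xi$ of height $2g$, there are a principally
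quasi-polarized $p$-divisible group $(H(\xi),\zeta)$ over $k$ and an
Ekedahl--Oort stratum $S_\xi$ with the following properties over every
algebraically closed extension of $k$.
\begin{enumerate}
\item A point $(B,\mu)$ of $\cA_g$ lies in $S_\xi$ if and only if
$(B[p^\infty],\mu)\simeq(H(\xi),\zeta)$.
\item Every quasi-polarized $p$-divisible group with Newton polygon $\xi$ admits
a quasi-isogeny to $(H(\xi),\zeta)$ which respects the quasi-polarizations.
\end{enumerate}
\end{theorem}

Here $H(\xi)$ is the minimal $p$-divisible group and $S_\xi$ is the central
stream; see \cite[3.8, 3.10, 3.12]{Oo4} and \cite[1.2]{Oo5}.

For an integer $c\geq1$, let $\cI_c$ be the scheme of triples
$((B,\mu),x,\rho)$, where $(B,\mu)\in\cA_g$, $x=(A,\lambda,H_\bullet)\in\cX$,
and $\rho:B\to A$ is an isogeny with $\rho^*\lambda=c^2\mu$. It is of finite
type, since $\ker\rho\subset B[c^2]$. The projections
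$$\cA_g\xleftarrow{\ \pi_1\ }\cI_c\xrightarrow{\ \pi_2\ }\cX$$
are proper by the valuative criterion, because good reduction is invariant under
isogeny. The next lemma is the part of Oort's product structure on Newton strata
\cite[\S5]{Oo4} that we need.

\begin{lemma}\label{product}
\begin{enumerate}
\item Every geometric point of $\cX_\xi$ lifts to $\pi_1^{-1}(S_\xi)$ for a
suitable $c$.
\item If $\pi_1^{-1}(S_\xi)$ is not empty, all fibres of $\pi_1$ over $S_\xi$
are nonempty and have the same dimension $r=r(\cX,\xi,c)$.
\item The restriction of $\pi_2$ to $\pi_1^{-1}(S_\xi)$ is quasi-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(A,\lambda)$ have Newton polygon $\xi$. Use Theorem~\ref{stream} at $p$,
and choose self-dual lattices in the rational Tate modules at the other primes
dividing $d$. This gives a point $(B,\mu)$ of $S_\xi$ and a quasi-isogeny
$\rho_0:B\to A$ with $\rho_0^*\lambda=\mu$. Some multiple $\rho=c\rho_0$ is an
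isogeny, which proves the first assertion.

A point of the fibre of $\pi_1$ over $(B,\mu)$ is given by $\ker\rho$, the
subgroups $H_\bullet$ and a level structure. The level structure and the
prime-to-$p$ part of $\ker\rho$ range over a finite set whose cardinality does
not depend on $B$. The remaining data, and the conditions on them, depend only
on $(B[p^\infty],\mu)$. The second assertion thus follows from
Theorem~\ref{stream}.

Finally, fix $x\in\cX(k)$. A point of $\pi_1^{-1}(S_\xi)$ above $x$ is
determined, up to finitely many choices, by the $p$-part of the kernel of
$c^2\rho^{-1}:A\to B$. This group is killed by $c^2$, and it is the kernel of a
homomorphism $A[p^\infty]\to H(\xi)$. It is therefore determined by the class of
that homomorphism modulo $c^2$. There are finitely many such classes, since
${\rm Hom}(A[p^\infty],H(\xi))$ is a finitely generated $\ZZ_p$-module.
\end{proof}

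\begin{theorem}\label{main}
Let $\cX$ be a nonempty moduli space with level at $p$. The maximal dimension of
a complete subvariety of $\cX$ is $\dim\cX^{(0)}$. Moreover, if $Z\subset\cX$ is
complete, with generic Newton polygon $\xi$ and generic $p$-rank $f$, then
$$\dim Z\leq\dim\cX_\xi-f .$$
\end{theorem}

\begin{proof}
Lift a geometric generic point of $Z$ to $\pi_1^{-1}(S_\xi)\subset\cI_c$, and
let $Z'\subset\cI_c$ be the closure of this lift. Then $\pi_2(Z')=Z$, and $Z'$
is complete because $\pi_2$ is proper. Hence $\pi_1(Z')$ is a complete
subvariety of $\overline S_\xi$ whose generic point lies in $S_\xi$.
Corollary~\ref{EO} and Lemma~\ref{product} give
\begin{equation}\label{bound}
\dim Z\leq\dim Z'\leq\dim\pi_1(Z')+r\leq\dim S_\xi+r-f .
\end{equation}

By Corollary~\ref{EO}, some irreducible component $S'$ of $S_\xi$ has a point of
$p$-rank zero in its closure. Choose an irreducible component $C$ of
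$\pi_1^{-1}(S')$ which dominates $S'$ and has dimension $\dim S_\xi+r$. Let
$W=\pi_2(\overline C)$. By Lemma~\ref{product}, $W$ is a subvariety of $\cX$ of
dimension $\dim S_\xi+r$, and its generic point lies in $\cX_\xi$. So
(\ref{bound}) gives
$$\dim Z\leq\dim W-f\leq\dim\cX_\xi-f .$$

Since $\pi_1(\overline C)=\overline{S'}$, both $\overline C$ and $W$ contain a
point of $p$-rank zero. By Theorem~\ref{oort},
$$\dim\cX^{(0)}\geq\dim W^{(0)}\geq\dim W-f\geq\dim Z .$$
The same theorem shows that $\cX^{(0)}$ is complete, so the bound is attained.
\end{proof}

\begin{corollary}\label{Agd}
For all $g\geq1$ and $d\geq1$, the maximal dimension of a complete subvariety of
$\cA_{g,d}$ is $g(g-1)/2$.
\end{corollary}

\begin{proof}
This is the dimension of $\cA_{g,d}^{(0)}$, by Norman and Oort
\cite[Thm.~4.1]{NO}.
\end{proof}

\begin{corollary}\label{iwahori}
The maximal dimension of a complete subvariety of $\cA_I$ is
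$\lfloor g^2/2\rfloor$. A complete subvariety of generic $p$-rank $f$ has
dimension at most $\lfloor(g^2-f)/2\rfloor$. In particular, if $g$ is even,
every complete subvariety of maximal dimension is an irreducible component of
$\cA_I^{(0)}$.
\end{corollary}

\begin{proof}
The locus of $p$-rank $f$ in $\cA_I$ has dimension $\lfloor(g^2+f)/2\rfloor$.
This is due to G\"ortz and Yu \cite[Thm.~1.2]{GY} for $f=0$, and to Hamacher
\cite{Ha} in general. Apply Theorem~\ref{main}.
\end{proof}

We end by showing that the maximum can be attained in positive $p$-rank. Let
$\xi_1$ be the Newton polygon of $E_0\times E^{g-1}$, where $E_0$ is an ordinary
elliptic curve and $E$ is a supersingular one. Then $S_{\xi_1}$ is the
Ekedahl--Oort stratum of this product. Its elementary sequence is $(1,\dots,1)$,
so it has dimension $g$ \cite[Thm.~1.2]{Oo3}.

\begin{lemma}\label{sweep}
Let $g\geq2$, and suppose that $\pi_1^{-1}(S_{\xi_1})\subset\cI_c$ is not empty.
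Then $\cX$ contains a complete subvariety of generic $p$-rank one and of
dimension $g-1+r(\cX,\xi_1,c)$.
\end{lemma}

\begin{proof}
Let $S^*$ be the closure of a component of $S_{\xi_1}$ in the minimal
compactification of $\cA_g$, which is projective \cite[Ch.~V]{FC}. We first show
that $S^*$ has only finitely many boundary points. Such a point is given, up to
finitely many choices, by the polarized abelian part of a semi-abelian
degeneration of a family in $S_{\xi_1}$. The $p$-th power map on the Lie algebra
has rank one on $S_{\xi_1}$, so it has rank at most one on the degenerate fibre.
It is bijective on the Lie algebra of the toric part. Hence the toric part has
dimension one, and the map vanishes on the Lie algebra of the abelian part. The
abelian part is thus superspecial \cite{Oo2}. This leaves finitely many
possibilities for it and for its principal polarization.

Cut $S^*$ by a hypersurface which passes through a point of $S_{\xi_1}$, does
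not contain $S^*$, and avoids these boundary points. A component $Y$ through
that point is a complete subvariety of $\cA_g$ of dimension $g-1$, with generic
point in $S_{\xi_1}$. Choose a component $C$ of $\pi_1^{-1}(Y\cap S_{\xi_1})$ of
dimension $g-1+r(\cX,\xi_1,c)$. Its closure is complete, since $\pi_1$ is
proper. By Lemma~\ref{product}, $\pi_2(\overline C)$ has the required
properties.
\end{proof}

\begin{corollary}\label{nonunique}
For every $g\geq2$, there is a power $d$ of $p$ such that $\cA_{g,d}$ contains a
complete subvariety of dimension $g(g-1)/2$ and generic $p$-rank one. For every
odd $g$, the space $\cA_I$ contains a complete subvariety of dimension
$\lfloor g^2/2\rfloor$ and generic $p$-rank one.
\end{corollary}

\begin{proof}
Put $n=g-1$. The reduced moduli space of quasi-isogenies of $E[p^\infty]^n$,
without polarization, has dimension $n(n-1)/2$ by Viehmann's formula \cite{Vi}.
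Its irreducible components are projective \cite{RZ}. So for some power $c$ of
$p$, there is a family of dimension $n(n-1)/2$ of distinct subgroup schemes
$H\subset E^n[c]$ of a fixed order. Let $B=E_0\times E^n$, with the product
polarization $\mu$. Multiplication by $c$ factors as $B\to B/H\to B$. Pull back
$\mu$ along the second map. We get a polarization of $B/H$ whose degree $d^2$ is
a fixed power of $p$, and whose pull-back to $B$ is $c^2\mu$. Hence
$r(\cA_{g,d},\xi_1,c)\geq n(n-1)/2$. Lemma~\ref{sweep} gives a complete
subvariety of dimension at least $n+n(n-1)/2=g(g-1)/2$. Equality holds by
Corollary~\ref{Agd}.

For the second assertion, an ordinary point will do if $g=1$. Let $g\geq3$ be
odd. Since $n$ is even, the supersingular locus at Iwahori level in genus $n$
has dimension $n^2/2$ \cite[Thm.~1.1]{GY}. The central stream of the
supersingular polygon is the finite set of superspecial points. Apply the first
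part of Lemma~\ref{product} in genus $n$ to the generic point of a component of
dimension $n^2/2$. We obtain an integer $c$, a superspecial point $(B',\mu')$,
and a family of dimension at least $n^2/2$ of pairs $(A'_\bullet,\rho')$ in the
fibre of $\pi_1$ over $(B',\mu')$. To each pair we attach the chain
$$E_0\times A'_0\to\cdots\to E_0\times A'_n\to E_0^{(p)}\times A'_n$$
and the isogeny $c\times\rho':E_0\times B'\to E_0\times A'_0$. This shows that
$r(\cA_I,\xi_1,c)\geq n^2/2$. Lemma~\ref{sweep} gives a complete subvariety of
dimension at least $n+n^2/2=(g^2-1)/2$. Equality holds by
Corollary~\ref{iwahori}.
\end{proof}

\end{document}
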